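# A short proof of the boundedness theorems for multipliers and integration operators on Hardy–Bloch type tent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of J. Chen on the operators $I_g,J_g,M_g:\mathcal{BT}^p\to\mathcal{BT}^q$, in every dimension and for all $0<p,q<\infty$. The sufficient conditions follow from Hölder's inequality and integration along a radius. All the necessary conditions follow from one inequality for finite sums of kernels. The only harmonic analysis needed is the classical maximal theorem.

## 1. The theorem and what is new

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $\mathbb S$ its boundary, and $\sigma$ the normalized surface measure. Write $\|\cdot\|_t$ for the quasi-norm of $L^t(\sigma)$, and put

$$\delta(z)=1-|z|^2,\qquad \Gamma(\xi)=\{z\in\mathbb B:|1-\langle z,\xi\rangle|<\delta(z)\},\qquad Nu(\xi)=\sup_{\Gamma(\xi)}|u|.$$

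For holomorphic $f$ let $Rf=\sum_j z_j\,\partial f/\partial z_j$ and $Df=\delta\,Rf$. The Hardy–Bloch type tent spaces, introduced by Perälä [Pe], and the Hardy spaces are defined by

$$\|f\|_{\mathcal{BT}^p}=|f(0)|+\|NDf\|_p,\qquad \|f\|_{H^r}=\sup_{0<\rho<1}\|f(\rho\,\cdot)\|_r .$$

For holomorphic $g$ let

$$J_gf(z)=\int_0^1 f(tz)Rg(tz)\frac{dt}t,\qquad I_gf(z)=\int_0^1 g(tz)Rf(tz)\frac{dt}t,\qquad M_gf=gf.$$

The functions $J_gf$ and $I_gf$ vanish at $0$, and

$$D(J_gf)=f\,Dg,\qquad D(I_gf)=g\,Df,\qquad M_gf=g(0)f(0)+I_gf+J_gf. \tag{1}$$

Throughout, $\|T\|$ is the quasi-norm of $T:\mathcal{BT}^p\to\mathcal{BT}^q$, equal to $\infty$ if $T$ is not bounded. Constants in $\lesssim$ and $\asymp$ depend only on $n$ and the exponents. Set $L_0=\log(2/\delta)$, and $L_s=\delta^{-s}$ for $s>0$.

**Theorem** (Chen [Ch]). *Let $0<p,q<\infty$ and let $g$ be holomorphic in $\mathbb B$.*

**(A)** *Suppose $p<q$, and let $s=n/p-n/q$. Each of $I_g$ and $M_g$ is bounded if and only if $g\equiv0$, and*

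$$\|J_g\|\asymp\sup_{\mathbb B}\,\delta^{-s}|Dg|.$$

**(B)** *Suppose $p\ge q$, and define $r\in(0,\infty]$ by $1/r=1/q-1/p$. Then*

$$\|I_g\|\asymp\|g\|_{H^r}, \tag{B1}$$

$$\|NDg\|_r\lesssim\|J_g\|\lesssim\|N(L_0Dg)\|_r, \tag{B2}$$

$$\|M_g\|\asymp\|g\|_{H^r}+\|J_g\|. \tag{B3}$$

In the notation of [Ch], the supremum in (A) is finite exactly when $g\in\mathcal B_{1+n/q-n/p}$. The outer quantities in (B2) define $\mathcal{BT}^r$ and $\mathcal{BT}^r_{\log}$ when $r<\infty$. They define the Bloch space $\mathcal B$ and the logarithmic Bloch space $\mathcal B_{\log}$ when $r=\infty$. Thus (A) is Theorem 1.1 of [Ch], and (B) contains every assertion of Theorem 1.2 (when $r=\infty$) and Theorem 1.3 (when $r<\infty$).

### The previous proof

The only previous proof I know is Chen's. Its upper bounds for $J_g$ rest on two embedding theorems, proved with fractional maximal operators. Its hardest part is necessity for $p>q$, which combines:

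- a synthesis lemma for infinite series over Bergman-metric lattices, proved with Forelli–Rudin estimates;
- a description of the multipliers between discrete tent spaces;
- the discretization lemma of Miihkinen, Pau, Perälä and Wang [MPPW, Lemma 3];
- an approximation argument with dilated symbols, needed because that lemma assumes the norm to be finite;
- Khinchine's inequality.

### What is new

The contribution of this note is the proof. It uses none of these five ingredients and no fractional maximal operator. There are two changes.

1. The region $\Gamma(\xi)$ is convex and has $0$ on its boundary. So $NDf(\xi)$ itself controls $Df$ along the radius to any point of $\Gamma(\xi)$. Both embedding theorems become one pointwise estimate (Lemma 1).

2. We test on a *finite set of points chosen from the symbol*, instead of a fixed lattice. A greedy rule selects the points (Lemma 2). For such a set, the sum of kernels can be estimated term by term, and flipping one sign at a time gives an $\ell^p\to\ell^q$ inequality (Lemma 3). This inequality yields necessity for all three operators and all $p,q$.

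The individual devices are classical. The selection rule is that of Córdoba and Fefferman [CF], and "sparse" is meant as in [LN]. Lemma 2 is related to the duality between nontangential maximal functions and Carleson measures; see [HR]. Estimating a sum of kernels by duality with a maximal function goes back to Fefferman and Stein [FS], and testing with random signs when $p>q$ is Luecking's method [Lu]. Lemma 1 is in the spirit of Hedberg's inequality [He]. The idea of a test function vanishing at its base point is taken from Chen's treatment of $M_g$. No result from these papers is used below.

## 2. Preliminaries

We quote three textbook facts from [Ru, §§5.1, 5.4, 5.6].

**(F1)** The function $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\mathbb B}$.

**(F2)** For $\zeta\in\mathbb S$ and $0<t\le1$, we have $\sigma\{\xi:|1-\langle\zeta,\xi\rangle|<t\}\asymp t^n$.

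**(F3)** (The maximal theorem.) Let

$$P(a,\xi)=\frac{\delta(a)^n}{|1-\langle a,\xi\rangle|^{2n}},\qquad P[\varphi](a)=\int_{\mathbb S}P(a,\xi)\varphi(\xi)\,d\sigma(\xi)$$

be the Poisson–Szegő kernel and integral, so that $P[1]=1$. Then $\|NP[\varphi]\|_t\lesssim\|\varphi\|_t$ for $1<t\le\infty$. Also $\|Ng\|_r\lesssim\|g\|_{H^r}$ for holomorphic $g$ and $0<r\le\infty$.

The *shadow* of $a\in\mathbb B$ is $U_a=\{\xi\in\mathbb S:a\in\Gamma(\xi)\}$. Shadows are open, so $Nu$ is lower semicontinuous for every $u$. For $a\ne0$,

$$Nu\ge|u(a)|\ \text{ on }U_a,\qquad P(a,\cdot)\ge\delta(a)^{-n}\ \text{ on }U_a,\qquad \sigma(U_a)\asymp\delta(a)^n. \tag{2}$$

The first two statements are immediate from the definitions. The second and $P[1]=1$ give $\sigma(U_a)\le\delta(a)^n$. For the reverse bound write $a=\rho\zeta$ with $\rho=|a|$. If $|1-\langle\zeta,\xi\rangle|<1-\rho$, then $|1-\langle a,\xi\rangle|<(1-\rho)+\rho(1-\rho)=\delta(a)$, so (F2) applies.

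## 3. Upper bounds

**Lemma 1.** *If $p\le q$ and $s=n/p-n/q$, then $\|N(f/L_s)\|_q\lesssim\|f\|_{\mathcal{BT}^p}$. In particular, $\|N(f/L_0)\|_p\lesssim\|f\|_{\mathcal{BT}^p}$ for every $p$.*

*Proof.* Let $\|f\|_{\mathcal{BT}^p}=1$ and $Q=NDf$. By (2) and $Df(0)=0$, we have $|Df|\lesssim\delta^{-n/p}$ on $\mathbb B$. Fix $\xi\in\mathbb S$ and $z\in\Gamma(\xi)$. The Schwarz lemma, applied to $\lambda\mapsto Rf(\lambda z)$ on $|\lambda|\le1/2$, gives $|Rf(tz)|\lesssim t$ for $0<t\le1/2$.

The convex function $t\mapsto|1-t\langle z,\xi\rangle|+t^2|z|^2$ equals $1$ at $t=0$ and is less than $1$ at $t=1$. Hence $tz\in\Gamma(\xi)$ for $0<t\le1$, and

$$|Df(tz)|=|Df(tz)|^{p/q}\,|Df(tz)|^{1-p/q}\lesssim Q(\xi)^{p/q}\,\delta(tz)^{-s}.$$

We use this for $t\ge1/2$. Since $\delta(tz)\ge\max\{1-t,\delta(z)\}$ and $L_s\ge\log2$,

$$
\begin{aligned}
|f(z)|&\le|f(0)|+\int_0^1|Rf(tz)|\frac{dt}t\\
&\lesssim1+Q(\xi)^{p/q}\int_{1/2}^1\frac{dt}{(1-t+\delta(z))^{1+s}}
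\lesssim\bigl(1+Q(\xi)^{p/q}\bigr)L_s(z).
\end{aligned}
$$

Thus $N(f/L_s)\lesssim1+Q^{p/q}$. Take $L^q$ quasi-norms and use $\|Q\|_p\le1$. ∎

By (1), for any $s\ge0$,

$$ND(J_gf)\le N(L_sDg)\,N(f/L_s),\qquad ND(I_gf)\le Ng\cdot NDf.$$

If $p<q$, the first inequality and Lemma 1 give the upper bound for $\|J_g\|$ in (A). If $p\ge q$, take $s=0$ and apply Hölder's inequality with $1/q=1/r+1/p$. Lemma 1 then gives the upper bound in (B2), and (F3) gives the upper bound in (B1).

## 4. Lower bounds

### Choosing the points

A *sparse family* is a finite set $A\subset\mathbb B\setminus\{0\}$ together with pairwise disjoint Borel sets $E_a\subset U_a$, $a\in A$, such that

$$\mu_a:=\sigma(E_a)\ge\tfrac12\sigma(U_a).$$

By (2), $\mu_a\asymp\delta(a)^n$.

**Lemma 2.** *If $w\ge0$ is continuous on $\mathbb B$ and $0<r<\infty$, then*

$$\|Nw\|_r^r\lesssim\sup\sum_{a\in A}w(a)^r\mu_a,$$

*where the supremum is over all sparse families.*

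*Proof.* Let $F\subset\mathbb B\setminus\{0\}$ be finite. Go through its points in decreasing order of $w$. Keep a point $a$ if at least half of $U_a$, in measure, lies outside the sets $E_b$ already chosen, and in that case let $E_a$ be this part of $U_a$. The kept points form a sparse family $A$. Put

$$h=\sum_{a\in A}w(a)^{r/2}\mathbf 1_{E_a}.$$

For every $a\in F$ we have $h\ge w(a)^{r/2}$ on at least half of $U_a$. Indeed, if $a$ was kept, this holds on $E_a$. If not, it holds on the earlier sets $E_b$, which cover more than half of $U_a$.

By (2), it follows that $w(a)^{r/2}\lesssim P[h](a)$ for all $a\in F$. So (F3) gives

$$\|N(w\mathbf 1_F)\|_r^r\lesssim\|NP[h]\|_2^2\lesssim\|h\|_2^2=\sum_{a\in A}w(a)^r\mu_a.$$

Let $F$ increase to a countable dense set. Since $w$ is continuous and each $\Gamma(\xi)$ is open, $N(w\mathbf 1_F)$ increases to $Nw$. Apply monotone convergence. ∎

### The test functions

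Let $m=\min\{1,p\}$, $\theta=2n/m$, and

$$\kappa_a(z)=\frac{\delta(a)}{1-\langle z,a\rangle}\qquad(a\in\mathbb B,\ z\in\overline{\mathbb B}).$$

This function has positive real part, and its powers satisfy

$$D(\kappa_a^\beta)(z)=\beta\,\kappa_a(z)^\beta\,\frac{\delta(z)\langle z,a\rangle}{1-\langle z,a\rangle}\qquad(\beta>0).$$

In particular $\kappa_a(a)=1$ and $D(\kappa_a^\beta)(a)=\beta|a|^2$.

Let $T$ be one of our three operators. Choose $k_a$ as follows, and put $w(a)=|D(Tk_a)(a)|$. The value of $w$ is read off from (1):

$$
\begin{array}{lll}
T=J_g: & k_a=\kappa_a^\theta, & w(a)=|Dg(a)|;\\[2pt]
T=I_g\text{ or }M_g:\quad & k_a=\kappa_a^{\theta+1}-\kappa_a^\theta,\quad & w(a)=|a|^2|g(a)|.
\end{array}
$$

In each case $w$ is continuous and $w(0)=0$.

Since $2|1-\langle z,a\rangle|\ge\max\{\delta(z),\delta(a)\}$, we have $|\kappa_a|\le2$ and $|k_a|+|Dk_a|\lesssim|\kappa_a|^\theta$. If $z\in\Gamma(\xi)\cup\{0\}$, then $|1-\langle\xi,z\rangle|\le\delta(z)\le2|1-\langle z,a\rangle|$. So (F1) gives $|\kappa_a(z)|\le(1+\sqrt2)^2|\kappa_a(\xi)|$. Therefore

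$$\bigl(|k_a(0)|+NDk_a(\xi)\bigr)^m\lesssim|\kappa_a(\xi)|^{2n}=\delta(a)^nP(a,\xi). \tag{3}$$

### The testing inequality

**Lemma 3.** *Suppose $T$ is bounded. For every sparse family $A$ and all numbers $c_a\ge0$,*

$$\Bigl(\sum_{a\in A}\bigl(c_aw(a)\bigr)^q\mu_a\Bigr)^{1/q}\lesssim\|T\|\Bigl(\sum_{a\in A}c_a^p\mu_a\Bigr)^{1/p}.$$

*Proof.* For $\varepsilon\in\{-1,1\}^A$ let $f_\varepsilon=\sum_a\varepsilon_ac_ak_a$. Since $m\le1$ and $\mu_a\asymp\delta(a)^n$, (3) gives

$$\bigl(|f_\varepsilon(0)|+NDf_\varepsilon\bigr)^m\lesssim\Phi:=\sum_ac_a^m\mu_aP(a,\cdot).$$

Let $t\in(1,\infty]$ be the exponent conjugate to $p/m\in[1,\infty)$, and let $\varphi\ge0$ with $\|\varphi\|_t\le1$. We have $P[\varphi](a)\le NP[\varphi]$ on $E_a$, and the sets $E_a$ are disjoint. By Hölder's inequality and (F3),

$$\int\Phi\varphi\,d\sigma=\sum_ac_a^m\mu_aP[\varphi](a)\le\int\Bigl(\sum_ac_a^m\mathbf 1_{E_a}\Bigr)NP[\varphi]\,d\sigma\lesssim\Bigl(\sum_ac_a^p\mu_a\Bigr)^{m/p}.$$

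Taking the supremum over $\varphi$, we obtain, for every $\varepsilon$,

$$\|f_\varepsilon\|_{\mathcal{BT}^p}\lesssim\|\Phi\|_{p/m}^{1/m}\lesssim\Bigl(\sum_ac_a^p\mu_a\Bigr)^{1/p}. \tag{4}$$

On the other hand, because the sets $E_a\subset U_a$ are disjoint,

$$\sum_a|D(Tf_\varepsilon)(a)|^q\mu_a\le\|ND(Tf_\varepsilon)\|_q^q\le\|T\|^q\|f_\varepsilon\|_{\mathcal{BT}^p}^q. \tag{5}$$

Flipping the single sign $\varepsilon_a$ changes $D(Tf_\varepsilon)(a)$ by a number of modulus $2c_aw(a)$. So for each $a$, at least half of all choices of $\varepsilon$ satisfy $|D(Tf_\varepsilon)(a)|\ge c_aw(a)$. Average (5) over $\varepsilon$ and use (4). ∎

### End of the proof of the Theorem

Suppose $T$ is bounded. Lemma 3 for a single point $a\neq0$, with $E_a=U_a$ and $c_a=1$, gives

$$w(a)\lesssim\|T\|\,\delta(a)^{n/p-n/q}. \tag{6}$$

**The case $p<q$.** For $T=J_g$, (6) is the required lower bound. For $T=I_g$ or $M_g$, it shows that $g(a)\to0$ as $|a|\to1$, so $g\equiv0$ by the maximum principle. Conversely, $g\equiv0$ gives the zero operator. With Section 3, this proves (A).

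**The case $p\ge q$.** We claim that

$$\|Nw\|_r\lesssim\|T\|. \tag{7}$$

For $p=q$ this follows from (6). For $p>q$, let $A$ be any sparse family and take $c_a=w(a)^{r/p}$, so that $c_a^p=(c_aw(a))^q=w(a)^r$. By Lemma 3, the finite sum $X=\sum_aw(a)^r\mu_a$ satisfies $X^{1/q}\lesssim\|T\|X^{1/p}$. Hence $X^{1/r}\lesssim\|T\|$, and Lemma 2 gives (7).

For $T=J_g$, (7) is the lower bound in (B2).

For $T=I_g$ or $M_g$, note that $\rho\xi\in\Gamma(\xi)$ for $0<\rho<1$. Hence $\rho^2\|g(\rho\,\cdot)\|_r\le\|Nw\|_r$. Integral means increase with $\rho$, so letting $\rho\to1$ gives

$$\|g\|_{H^r}\lesssim\|I_g\|\qquad\text{and}\qquad\|g\|_{H^r}\lesssim\|M_g\|.$$

With Section 3, this proves (B1) and (B2).

Finally, the last identity in (1), together with (B1) and $|g(0)|\le\|g\|_{H^r}$, gives

$$\|M_g\|\lesssim\|g\|_{H^r}+\|J_g\|,\qquad \|J_g\|\lesssim\|g\|_{H^r}+\|M_g\|.$$

Since $\|g\|_{H^r}\lesssim\|M_g\|$, this proves (B3). ∎

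## 5. A remark on the gap in (B2)

As in [Ch], the necessary and sufficient conditions in (B2) differ. Chen's examples in the disc show that neither characterizes boundedness on $\mathcal{BT}^p$. Our proof shows what the necessary condition does characterize: for $p\ge q$,

$$\|J_g\|_{H^p\to\mathcal{BT}^q}\asymp\|NDg\|_r.$$

The upper bound follows from $ND(J_gf)\le Nf\cdot NDg$, Hölder's inequality and (F3). For the lower bound, the functions $f_\varepsilon$ are holomorphic across $\mathbb S$ and satisfy $|f_\varepsilon|^m\lesssim\Phi$ there. So (4), and with it Lemma 3 and (7), holds with $H^p$ in place of $\mathcal{BT}^p$.
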